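\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vr}{V_{\mathrm{reg}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\title[Complete vector fields with algebraic foliation]{Complete holomorphic vector fields with algebraic foliation in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bustinduy proved that a complete vector field on $\C^2$ which is a transcendental multiple of a polynomial one has a meromorphic first integral. We prove the same on $\C^3$, and on every normal affine surface or threefold. In arbitrary dimension we reduce the completeness of such a field to that of an algebraic one, and we obtain a first integral which is meromorphic or plurisubharmonic.
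\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\noindent Let $V\subset\C^N$ be a normal irreducible affine variety of dimension $n\geq2$, with smooth locus $\Vr$. A holomorphic vector field $X$ on $V$ is \emph{complete} if its flow $\varphi_t$ is defined for all $t\in\C$. Each nonconstant trajectory is then isomorphic to $\C$ or $\C^*$, because $V$ contains no compact curve. A \emph{first integral} is a function invariant under the flow. A trajectory is \emph{proper} if its closure is an analytic curve.

We study vector fields of the form
\begin{equation}\label{form}
X=f\cdot Y,
\end{equation}
where $f\not\equiv0$ is holomorphic and $Y$ is a regular algebraic vector field whose zeros have codimension at least two. On $\C^n$ these are exactly the holomorphic fields whose foliation is polynomial. We call $f$ \emph{transcendental} if it is not a regular function.

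\subsection{The classifications of Suzuki and Brunella}
For a complete field on $\C^2$, Suzuki showed that all the trajectories are proper if and only if there is a nonconstant meromorphic first integral. He also gave a list of normal forms for these fields, up to holomorphic automorphism \cite{Su1,Su2}. Brunella \cite{Br1} classified the complete polynomial fields on $\C^2$, using McQuillan's theory of foliated surfaces. This work was later extended to semicomplete meromorphic fields on surfaces \cite{GR}, to complete algebraic fields on affine surfaces \cite{KKL}, and to polynomial fields with one complete transcendental trajectory \cite{BG}.

\subsection{Bustinduy's theorem}
The main result of \cite{Bu} concerns complete fields (\ref{form}) on $\C^2$ with $f$ transcendental. Their trajectories are all proper, so they belong to Suzuki's list. Equivalently, they have a nonconstant meromorphic first integral. The proof runs through the birational classification of the foliation of $Y$, and no such classification is available in higher dimension. We know of no earlier extension of this theorem beyond dimension two.

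\subsection{Statement of the theorems}

\begin{theorem}\label{T1}
Let $X=f\cdot Y$ be complete on $V$, with $f$ transcendental.
\begin{enumerate}
\item[a)] If $n\leq3$, then $X$ has a nonconstant meromorphic first integral.
\item[b)] For every $n$, either $X$ has a nonconstant meromorphic first integral, or it has on $\Vr$ a plurisubharmonic first integral $\psi\not\equiv-\infty$ which is unbounded below. In particular, the points with dense trajectory form a pluripolar set.
\end{enumerate}
\end{theorem}

For $V=\C^2$, part a) is Bustinduy's theorem. Both parts rest on the following criterion, which holds in every dimension.

\begin{theorem}\label{T2}
The field $X=f\cdot Y$ is complete if and only if there is a regular function $h$ on $V$ such that:
\begin{enumerate}
\item[i)] the algebraic vector field
$$G=s\,Y+h\,s^2\frac{\partial}{\partial s}$$
is complete on $V\times\C$;
\item[ii)] the function $c=Yf-hf$ satisfies $Yc=0$.
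\end{enumerate}
\end{theorem}

A sharper form of Theorem~\ref{T1}\,a) is given in \S\ref{last}. It says that, on a finite cyclic cover of a Zariski open set, $X$ is the product of a complete algebraic field and a function which is affine along its trajectories.

We have not been able to decide whether a) holds for all $n\geq4$. Remark~\ref{R} gives a large class of foliations for which it does, and Example~\ref{E2} shows where the difficulty lies.

\subsection{About the theorems and their proofs}
Almost every leaf of $Y$ is uniformized by $\C$, and so carries an affine structure. The function $h$ is the Christoffel symbol of these structures. Koebe's distortion theorem shows that $h$ is algebraic, however wild $f$ may be at infinity (\S\ref{S2}). A growth argument for the Taylor coefficients of the flow of $G$ then yields $\psi$ (\S\ref{S3}).

For part a) we observe that $s$ has no zeros along the trajectories of $G$. Its logarithmic derivative $hs$ is therefore small in the sense of Nevanlinna, and generates a differential field of lower transcendence degree (\S\ref{S4}). This gains one dimension. For $n=3$ we are left with a foliated surface, where a pluricanonical section provides another small function (\S\ref{S5}). The descent stops at a curve or a point (\S\ref{S6}). For $n=2$ the classification of foliations is not used at all.

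Several ideas come from earlier work.
\begin{itemize}
\item The period of a flow with trajectories $\C^*$ was studied by Suzuki \cite{Su3}.
\item Foliated affine structures were developed by Guillot and Rebelo \cite{GR}, who extend them across invariant divisors when the field is meromorphic; see also \cite{DG}. Proposition~\ref{P2} is close to Brunella's results on parabolic foliations \cite[\S8]{Br3}, but our proof is elementary.
\item Anders\'en \cite{An} applied Nevanlinna theory to complete algebraic fields on $(\C^*)^n$.
\item Lemma~\ref{taut} is a variant of McQuillan's refined tautological inequality \cite{Mc1}.
\item Functions that are affine along trajectories are the \emph{second integrals} of \cite{Va,Bu}.
\end{itemize}

\begin{example}\label{E1}
On $\C^3$ consider the complete field
$$X=e^{z}\Big(x\frac{\partial}{\partial x}+\sqrt2\,y\frac{\partial}{\partial y}\Big).$$
A trajectory in $\{xy\neq0\}$ is dense in a real threefold of the form $\{z=z_0,\ |y|=C|x|^{\sqrt2}\}$. So it is not proper, and $X$ does not have two independent meromorphic first integrals. Thus the conclusion of Theorem~\ref{T1}\,a) is optimal in both respects. The hypothesis on $f$ is also needed, as a diagonal linear field with rationally independent eigenvalues shows.
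\end{example}

\section{Some properties of $X$ and the field $G$}\label{S2}

\noindent Put $V^*=\Vr\setminus\{Y=0\}$. By a \emph{leaf} we mean a leaf of $Y$ in $V^*$. ``Almost every'' refers to Lebesgue measure on the smooth locus, and $\Delta$ is the unit disc.

\subsection{Properties}

\begin{property}\label{ends}
\emph{Ends.} Let $O\simeq\C$ or $\C^*$ be a trajectory or a leaf in a complex manifold, and let $\xi$ be the coordinate of its universal cover. Suppose that an embedded disc $\Delta$ has $\Delta\setminus\{0\}$ as an open subset of $O$, and that its centre is not in $O$. The injection $\Delta\setminus\{0\}\to O\subset\PP^1$ extends to an embedding $\Delta\to\PP^1$, which must send $0$ to a point of $\PP^1\setminus O$. Hence $\partial/\partial\xi$ extends holomorphically to $\Delta$. Its zero at the centre is double if $O\simeq\C$, and simple if $O\simeq\C^*$.
\end{property}

\begin{property}\label{BW}
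\emph{The Bernstein--Walsh inequality} \cite{Sa,Ze}. If $B\subset V$ is compact and not pluripolar, there is a constant $C$ such that every polynomial $P$ satisfies
$$|P(z)|\leq\big(C(1+|z|)\big)^{\deg P}\max_B|P|,\qquad z\in V.$$
\end{property}

\begin{property}\label{Wr}
\emph{Wronskians.} Finitely many elements of a differential field are linearly dependent over the constants if and only if their Wronskian is zero \cite{Ka}. Suppose that a regular vector field on an irreducible affine variety has no nonconstant rational first integral. Apply the criterion, for each $d$, to a basis of the regular functions of degree at most $d$. It follows that the integral curve through almost every point is Zariski dense (compare \cite{Pe}).
\end{property}

\begin{property}\label{Nev}
\emph{Nevanlinna theory} \cite{Ha}. We use the standard functions $T$ and $m$, and the symbol $\|$ for inequalities that hold for $r$ outside a set of finite measure. For a meromorphic function $u\not\equiv0$ on $\C$,
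$$m(r,u'/u)=O(\log^+T(r,u)+\log r)\quad\|.$$
For entire $u$ this gives $T(r,u^{(j)})\leq2T(r,u)+O(\log r)\ \|$. If $\sum a_ju^j=0$ with meromorphic $a_j$ not all zero, then $T(r,u)\leq\sum T(r,a_j)+O(1)$. Finally, a function or a curve with $T(r)=O(\log r)\ \|$ is rational.
\end{property}

\subsection{Uniformization of the leaves}
In this subsection and the next, $X$ is complete.

\begin{proposition}\label{P1}
There is a holomorphic function $c$ on $V$, with $Yc=0$, such that the meromorphic function $h=(Yf-c)/f$ has the following property. The leaf $L$ through almost every point admits a holomorphic covering $\Psi:\C\to L$, and
\begin{equation}\label{good}
\Psi^*Y=y(\xi)\frac{\partial}{\partial\xi},\qquad h\circ\Psi=-y'.
\end{equation}
\end{proposition}

\begin{proof}
\emph{1.-- The zero set of $f$ in $V^*$ is a union of leaves.} Take $c=0$. If $f(z)\neq0$, then $\Psi(\xi)=\varphi_\xi(z)$ covers the leaf through $z$. Here $y=1/(f\circ\Psi)$, so $-y'=(Xf/f^2)\circ\Psi=h\circ\Psi$.

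\smallskip
\emph{2.-- The zero set of $f$ has a non-invariant component.} Near a generic point of it there are coordinates $(x,w)\in\Delta\times\Delta^{n-1}$ in which $X=x^me(x,w)\,\partial/\partial x$, with $m\geq1$ and $e$ nowhere zero. Each punctured plaque lies in a trajectory of $X$. If this trajectory were $\C$, then by Property~\ref{ends} the solution would have a limit in $V$ as $t\to\infty$, contrary to Liouville's theorem. So it is $\C^*$, we have $m=1$, and $2\pi i/e(0,w)$ is a period of the point $(x,w)$. We continue this period analytically.

Let $V^\circ=\Vr\setminus\{X=0\}$ and
$$A=\{(z,t)\in V^\circ\times\C^*:\ \varphi_t(z)=z\}.$$
If $u$ is a local function with $Xu=1$, then $u(\varphi_t(z))-u(z)$ has $t$-derivative $1$. So $A$ is locally contained in the graph of a holomorphic function $t(z)$. The points where $A$ has dimension $n$ therefore form a closed submanifold of $V^\circ\times\C^*$, on which the projection to $V^\circ$ is a local biholomorphism. Let $\cP$ be its connected component containing the graph of $2\pi i/e(0,w)$.

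For $(z,t)\in\cP$ define $\Psi_{z,t}:\C^*\to V$ by
$$\Psi_{z,t}(e^{2\pi i\tau/t})=\varphi_\tau(z).$$
Its Laurent coefficients are holomorphic on $\cP$. Linearizing $X$ on the plaques, we see that on an open subset of $\cP$ the map $\Psi_{z,t}$ extends to $0$, with
\begin{equation}\label{gen}
\Psi_{z,t}(0)\in V^*,\qquad \Psi_{z,t}'(0)\neq0.
\end{equation}
Hence $\Psi_{z,t}$ is entire for all $(z,t)\in\cP$, and (\ref{gen}) holds outside a proper analytic subset of $\cP$.

The projection $\cP\to V^\circ$ is injective. Indeed, let $(z,t),(z,\rho t)\in\cP$. The periods of a point form a cyclic group. So the ratio of the two local branches has rational values, and is the constant $\rho$. By analytic continuation, $\cP$ is stable under multiplication of $t$ by $\rho^{\pm1}$. Since periods are discrete, $\rho=\pm1$. If $\rho=-1$, then $\Psi_{z,t}(\xi)=\Psi_{z,-t}(1/\xi)$ is bounded, hence constant, which is absurd.

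Set $c(z)=2\pi i/t$ if $(z,t)\in\cP$, and $c=0$ on the rest of $V^\circ$. In a chart around any point of $\Vr$ we have $X(\varphi_\tau(z))=d\varphi_\tau(z)X(z)$, and thus
$$|\varphi_t(z)-z-tX(z)|\leq C|t|^2|X(z)|$$
for small $t$. So nonzero periods of points of $V^\circ$ stay away from $0$, and $c$ is locally bounded in $\Vr$. As $\cP$ is closed, it follows that $t\to\infty$ when $z$ tends to a point of $V^\circ$ outside the image of $\cP$. Thus $c$ is continuous on $V^\circ$, and holomorphic there by Rad\'o's theorem. It extends to $\Vr$, and to $V$ by normality. The flow preserves $\cP$, so $Yc=0$.

For almost every $z$ we have $c(z)\neq0$, and $\Psi=\Psi_{z,t}$ satisfies (\ref{gen}). As $\Psi'(0)\neq0$, the period $t$ is primitive. As $\Psi(0)$ is a zero of $X$, the map $\Psi$ is injective on all of $\C$. It sends $\C$ into a leaf, which is not compact, so it is an isomorphism onto that leaf. Finally $\Psi^*X=c\,\xi\,\partial/\partial\xi$. Therefore $f\circ\Psi=c\,\xi/y$ and $(Yf)\circ\Psi=c-y'\cdot(f\circ\Psi)$, which is (\ref{good}).
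\end{proof}

\subsection{Algebraicity of $h$}

\begin{proposition}\label{P2}
The function $h$ is regular on $V$.
\end{proposition}

\begin{proof}
Let $M$ be a smooth projective compactification of $V^*$ and $D=M\setminus V^*$. The foliation extends to $M$. Outside a set of codimension two, every point of $M$ has a flow box $(x,w)\in\Delta\times\Delta^{n-1}$ in which $D$ is empty, $\{w_1=0\}$ or $\{x=0\}$. Write $Y=y_0\,\partial/\partial x$, with $y_0$ meromorphic, and put
$$\eta=-\frac{h+\partial y_0/\partial x}{y_0}.$$
Almost every plaque, minus $D$, lies in a leaf satisfying (\ref{good}). On it $y=y_0\xi_x$, where $\xi$ is a local inverse of $\Psi$. So (\ref{good}) becomes $\eta=\xi_{xx}/\xi_x$.

Suppose that $D$ is empty or $\{w_1=0\}$. Then these plaques are discs, and $\xi$ is single-valued and injective on each of them. By Koebe's distortion theorem,
$$|\eta|\leq\frac{6}{1-|x|^2}$$
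on a dense subset of the box. When $D$ is empty, this shows that $\eta$ has no poles. So $h$ is holomorphic on $V^*$, and on $V$ by normality. When $D=\{w_1=0\}$, it shows that $\eta$ extends holomorphically across $D$.

Suppose that $D=\{x=0\}$. By Property~\ref{ends}, $\xi_x$ has a pole at $x=0$ on almost every plaque, so $\eta$ has a simple pole there. The Laurent coefficients of $\eta$ of order at most $-2$ then vanish identically in $w$.

Thus $h$ is meromorphic outside a set of codimension two in $M$, hence rational. A holomorphic rational function on a normal variety is regular.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{pT2}
For a function $P$ on $V$ and an integer $k$,
\begin{equation}\label{G}
G(Ps^k)=(YP+khP)\,s^{k+1}.
\end{equation}
If $(z(\xi),s(\xi))$ is a solution of $G$, so is $(z(\lambda\xi),\lambda s(\lambda\xi))$.

Let $X$ be complete, and take $c$ and $h$ as above. By (\ref{good}), the curve $(\Psi,1/y)$ is an entire solution of $G$. So the solution through $(z,1)$ is entire for almost every $z$. Let $v$ be a coordinate of $\C^N$ or the function $s$. By (\ref{G}), $G^kv/k!$ is the product of $s^k$ or $s^{k+1}$ and a polynomial $P_k(z)$ of degree $O(k)$. We know that $|P_k(z)|^{1/k}\to0$ almost everywhere. By Egorov's theorem the convergence is uniform on some compact set of positive measure. By Property~\ref{BW} it is uniform on every compact set. So the Taylor series of every solution of $G$ has infinite radius of convergence, and $G$ is complete.

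Conversely, assume i) and ii). Let $(z(\xi),s(\xi))$ be the solution of $G$ through $(z_0,1)$. The function $s(\xi)$ has no zeros, since $G$ vanishes on $\{s=0\}$. We have $G(f/s)=c$ and $Gc=0$, so $f/s=f(z_0)+c(z_0)\xi$ along this solution. As $X=(f/s)\,sY$, the solution of $X$ through $z_0$ is $z(\xi(t))$, where
\begin{equation}\label{time}
\dot\xi=f(z_0)+c(z_0)\,\xi,\qquad\xi(0)=0.
\end{equation}
It is entire. \qed

\begin{lemma}\label{cnz}
If $c\not\equiv0$, then $X$ has a nonconstant meromorphic first integral.
\end{lemma}

\begin{proof}
If $c$ is not constant, it is such an integral. Otherwise the flow has period $2\pi i/c$, by (\ref{time}). Fourier expansion writes each coordinate as a locally uniformly convergent sum of holomorphic functions $v$ with $Xv=jcv$, $j\in\mathbb{Z}$. Since $n\geq2$, two of these functions, with indices $j_1$ and $j_2$, satisfy $dv_1\wedge dv_2\not\equiv0$. Take $v_1$ if $j_1=0$, and $v_2^{j_1}/v_1^{j_2}$ if $j_1\neq0$.
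\end{proof}

\section{Plurisubharmonic first integrals}\label{S3}

\begin{proposition}\label{P3}
If $G$ is complete, there is a plurisubharmonic function $w\not\equiv-\infty$ on $\Vr$ such that $w\leq C\log(2+|z|)$ and $w+\log|s|$ is a first integral of $G$ on $\Vr\times\C^*$.
\end{proposition}

\begin{proof}
Let $\Phi_t$ be the flow of $G$. Choose a coordinate $v$ of $\C^N$ with $Yv\neq0$, and write $g_k=G^kv/k!=P_ks^k$. If $P_k\neq0=P_{k+1}$ for some $k\geq1$, take $w=\frac1k\log|P_k|$.

Otherwise fix a closed coordinate ball $B\subset\Vr$, and let $m_k=\max_B|P_k|>0$. By completeness, $m_k^{1/k}\to0$. By Property~\ref{BW},
$$|P_k(z)|\leq m_k\,\Lambda(z)^k\quad(k\geq1),\qquad\text{where }\Lambda(z)=\big(C(1+|z|)\big)^C.$$
For $R>0$ let $k=k(R)\geq1$ maximize $m_kR^k$. This is the central index of Wiman--Valiron theory. It satisfies $m_{k+j}\leq m_kR^{-j}$ for $j\geq0$, and $k(R)\to\infty$ as $R\to\infty$. The plurisubharmonic functions
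$$w_R=\frac1k\log\frac{|P_k|}{m_k}$$
satisfy $w_R\leq\log\Lambda$ and $\max_Bw_R=0$. Along some sequence $R\to\infty$ they therefore converge in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function $w\leq\log\Lambda$, with $w\not\equiv-\infty$.

Let $\Omega$ be a relatively compact open subset of $\Vr\times\C^*$, and let $a=\sup_\Omega|s|\Lambda$. For $p\in\Omega$ and $a|t|<R$,
$$|g_k(\Phi_t(p))|=\Big|\sum_{j\geq0}\binom{k+j}{j}g_{k+j}(p)\,t^j\Big|\leq m_ka^k\Big(1-\frac{a|t|}{R}\Big)^{-k-1}.$$
Letting $R\to\infty$ with $t$ fixed, we get $w+\log|s|\leq\log a$ on $\Phi_t(\Omega)$. The bound does not depend on $t$. So along each solution through $\Omega$, the function $w+\log|s|$ is either identically $-\infty$, or subharmonic and bounded above on $\C$. In both cases it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,b)]
By Lemma~\ref{cnz} we may assume that $c=0$. Then $G$ is tangent to the graph $\{s=f\}$, and restricts to $X$ on it. So $\psi=w+\log|f|$ is a plurisubharmonic first integral of $X$. If $\psi$ were bounded below, $1/f$ would be holomorphic with polynomial growth. It would then be regular, and so would $f$.

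For each real $a$, the set $\{\psi<a\}$ is thus open, invariant and nonempty, so it contains every dense trajectory. These trajectories therefore lie in $\{\psi=-\infty\}$. When there is a nonconstant meromorphic first integral, no trajectory is dense.
\end{proof}

\section{Reduction of the dimension}\label{S4}

\noindent In \S\S\ref{S4}--\ref{S6} the function $f$ plays no role. We consider an irreducible affine variety $W$ of positive dimension, not necessarily normal, with a regular vector field $Y$ and a regular function $h$. We assume that \emph{$G$ is complete on $W\times\C$, and $Y$ has no nonconstant rational first integral}. Our goal is the following result.

\begin{proposition}\label{P4}
If $\dim W\leq3$, then $G$ has a first integral $qs^k$, with $q\in\C(W)\setminus\{0\}$ and $k\geq1$.
\end{proposition}

If $h=0$ we take $s$, so assume that $h\neq0$. View $G$ as a derivation of the field $K=\C(W)(s)$. An element $qs^k$, with $q\in\C(W)$, is called \emph{homogeneous of weight $k$}. By (\ref{G}), $G$ raises weights by one.

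Let $\gamma_z$ be the solution of $G$ through $(z,1)$, and write $b_z=b\circ\gamma_z$. By Property~\ref{Wr}, for almost every $z$ the projection of $\gamma_z$ is Zariski dense in $W$. For such $z$, and every homogeneous $b\neq0$, the function $b_z$ is meromorphic on $\C$ and not identically zero. We consider only such points $z$.

Call $b\neq0$ \emph{admissible} if it is homogeneous of positive weight and $b_z$ is entire for almost every $z$. For admissible $b$ put
$$K_b=\C(b,Gb,G^2b,\dots),\qquad F_b=K_b\cap\C(W),\qquad d(b)=\operatorname{trdeg}_\C F_b.$$
The field $F_b$ is finitely generated, being a subfield of $\C(W)$. If $b$ has weight $k$, then $(G^jb)^k/b^{k+j}\in F_b$. So $K_b$ is algebraic over $F_b(b)$, and has transcendence degree $d(b)+1$.

\begin{lemma}\label{alg}
Let $b$ be admissible, and let $x\in K$ be homogeneous and algebraic over $K_b$. For almost every $z$ there is a constant $C$ such that
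$$T(r,x_z)\leq C\,T(r,b_z)+O(\log r)\quad\|.$$
\end{lemma}

\begin{proof}
Take a nontrivial relation $\sum a_jx^j=0$ with $a_j\in\C[b,Gb,\dots]$. Passing to a homogeneous component, we may assume that the $a_j$ are homogeneous. The relation then remains nontrivial along $\gamma_z$. Its coefficients are polynomials in the derivatives of the entire function $b_z$, so Property~\ref{Nev} applies.
\end{proof}

\begin{lemma}\label{first}
The element $b=hs$ is admissible, and $d(b)\leq\dim W-1$.
\end{lemma}

\begin{proof}
Admissibility is clear. If $d(b)=\dim W$, then $s$ is algebraic over $K_b$. Now $s_z$ is entire without zeros, and $b_z=s_z'/s_z$. By Lemma~\ref{alg} and Property~\ref{Nev},
$$T(r,s_z)\leq C\,m(r,s_z'/s_z)+O(\log r)=O(\log^+T(r,s_z)+\log r)\quad\|.$$
So $s_z$ is a polynomial without zeros, that is, a constant. Then $h(z)=0$ for almost every $z$, a contradiction.
\end{proof}

To prove Proposition~\ref{P4} it now suffices to do two things. We show that an admissible $b$ with $d(b)=2$ gives rise to an admissible $\tilde b$ with $d(\tilde b)\leq1$. We then construct the first integral when $d(b)\leq1$.

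\section{$d(b)=2$}\label{S5}

\noindent Let $\cG$ be a foliation on a smooth projective surface $S$, with tangent bundle $T_\cG$ and canonical bundle $K_\cG=T_\cG^*$. It is \emph{reduced} if, at each singular point, a local generator has eigenvalues $\lambda_1\neq0$ and $\lambda_2$ with $\lambda_2/\lambda_1\notin\mathbb{Q}_{>0}$. Such a point has at most two separatrices. By Seidenberg's theorem, any foliation becomes reduced after blowing up. We use the following theorem of McQuillan and Brunella (see \cite{Mc2} and \cite[Chapter 9]{Br2}), which is also the starting point of \cite{Br1,Bu}:

\smallskip
\noindent $(\ast)$ \emph{If $\cG$ is reduced and is tangent to a Zariski dense entire curve, then $H^0(S,K_\cG^{\otimes k})\neq0$ for some $k\geq1$.}
\smallskip

Fix a very ample line bundle $H$ on $S$, and let $T(r,\chi)$ be the characteristic function of an entire curve $\chi$ with respect to $H$. Fix Hermitian norms $|\cdot|$ on $T_S$ and $|\cdot|_\cG$ on $T_\cG$.

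\begin{lemma}\label{taut}
Let $\cG$ be reduced, and let $\chi:\C\to S\setminus\operatorname{Sing}\cG$ be Zariski dense and tangent to $\cG$. Then for every $\varepsilon>0$,
$$m(r,|\chi'|_\cG)\leq\varepsilon\,T(r,\chi)\quad\|.$$
\end{lemma}

\begin{proof}
Write $T=T(r,\chi)$. Since $\chi$ is not rational, $\log r=o(T)$. So for each nonzero rational function $u$ on $S$, the logarithmic derivative of $u\circ\chi$ has proximity function $o(T)\ \|$. We can cover $S$ by finitely many compact sets, each with a holomorphic coframe $du_1/u_1,du_2/u_2$, where $u_1,u_2$ are rational. Hence $m(r,|\chi'|)=o(T)\ \|$. Away from the singular points, $|\chi'|_\cG$ and $|\chi'|$ are comparable.

Let $p$ be a singular point, $\mathfrak m$ its maximal ideal, $\zeta$ a local generator of $\cG$, and $\delta$ the distance to $p$. There is $\mu$ such that $|\zeta|\geq\delta^\mu$ near $p$. There is also a smooth formal separatrix $\{\hat u=0\}$ tangent to the eigenspace of $\lambda_2$. Its equation satisfies $\zeta\hat u=\hat\lambda\hat u$, with $\hat\lambda(p)=\lambda_1\neq0$.

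Fix $l\geq2$. Take a rational function $u$, regular at $p$, with $u\equiv\hat u$ modulo $\mathfrak m^l$. Then
$$\zeta u=\lambda u+O(\delta^l),$$
with $\lambda$ holomorphic and $\lambda(p)=\lambda_1$. The ideal $I=(u)+\mathfrak m^l$ has colength $l$. For $e=\lceil\sqrt{2l}\,\rceil$ we have $h^0(S,H^{\otimes e})\geq\binom{e+2}{2}>l$. So there is a nonzero section $\tau$ of $H^{\otimes e}$ whose germ at $p$ lies in $I$. We normalize it so that its norm satisfies $|\tau|\leq1$.

Divide a small neighbourhood of $p$ into two parts, using a large constant $C_l$. Where $|u|\geq C_l\delta^l$ we have $|\zeta u|\geq|\lambda_1u|/2$, and therefore
$$|\chi'|_\cG\leq C\,\big|(u\circ\chi)'/(u\circ\chi)\big|.$$
Where $|u|<C_l\delta^l$ we have $|\tau|=O(\delta^l)$. Since $|\chi'|_\cG\leq C|\chi'|\delta^{-\mu}$, this gives
$$\log^+|\chi'|_\cG\leq\log^+|\chi'|+\frac{\mu}{l}\log\frac1{|\tau\circ\chi|}+O(1).$$
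By Zariski density, $\tau\circ\chi\not\equiv0$. The first main theorem then gives $m(r,1/|\tau\circ\chi|)\leq eT+O(1)$. So $p$ contributes at most $(\mu e/l+o(1))\,T\ \|$ to $m(r,|\chi'|_\cG)$. There are finitely many singular points, and $e/l\to0$ as $l\to\infty$.
\end{proof}

\begin{lemma}\label{second}
If $b$ is admissible and $d(b)=2$, there is an admissible $\tilde b$ with $d(\tilde b)\leq1$.
\end{lemma}

\begin{proof}
Choose a nonconstant $x\in F_b$. Then $Gx\neq0$, because $Y$ has no rational first integral. For $u\in F_b$ we have $Yu/Yx=Gu/Gx\in F_b$. So $Y/Yx$ restricts to a nonzero derivation $Y_0$ of $F_b$. Let $S$ be a smooth projective model of $F_b$ on which the foliation $\cG$ of $Y_0$ is reduced, and let $\pi:W\dashrightarrow S$ be the corresponding dominant map.

For almost every $z$, the solution $\gamma_z$ projects to a Zariski dense entire curve $\chi_z:\C\to S$, with
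$$\chi_z'=(Gx)_z\cdot Y_0\circ\chi_z.$$
If $\chi_z$ meets $\operatorname{Sing}\cG$, then $\pi(z)$ is singular or lies on one of the finitely many leaves that contain a separatrix. This excludes only a null set of points $z$.

By $(\ast)$ there is a nonzero $\omega\in H^0(S,K_\cG^{\otimes k})$. The element
$$\tilde b=\omega(Y_0^{\otimes k})\,(Gx)^k\in K_b$$
is nonzero and has weight $k$. For almost every $z$, the function $\tilde b_z=\omega(\chi_z'^{\otimes k})$ is entire, so $\tilde b$ is admissible. By Lemma~\ref{taut}, for every $\varepsilon>0$,
\begin{equation}\label{small}
T(r,\tilde b_z)\leq k\varepsilon\,T(r,\chi_z)+O(1)\quad\|.
\end{equation}

We have $F_{\tilde b}\subset F_b$. Suppose that $d(\tilde b)=2$. Then the affine coordinates of the embedding of $S$ by $H$ are algebraic over $K_{\tilde b}$. By Lemma~\ref{alg},
$$T(r,\chi_z)\leq C\,T(r,\tilde b_z)+O(\log r)\quad\|,$$
with $C$ independent of $\varepsilon$. Combined with (\ref{small}) for small $\varepsilon$, this shows that $\chi_z$ is rational. That contradicts its Zariski density.
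\end{proof}

\section{$d(b)\leq1$}\label{S6}

\subsection{$d(b)=0$}
Here $F_b=\C$. If $k$ is the weight of $b$, then $(Gb)^k=\kappa\,b^{k+1}$ for a constant $\kappa$. Suppose that $\kappa\neq0$. Comparing orders of vanishing shows that the entire function $b_z$ has no zeros. Write $b_z=\beta^k$ with $\beta$ entire. The equation says that $(1/\beta)'$ is a nonzero constant. Then $1/\beta$ has a zero, which is impossible. Thus $Gb=0$, and $b$ is the required first integral.

\subsection{$d(b)=1$}
Now $F_b=\C(\Gamma)$ for a compact Riemann surface $\Gamma$. The argument is the classical one for equations of Briot--Bouquet type (compare \cite[\S3]{GR}). Choose a nonconstant $x\in F_b$. Then $Gx\neq0$ and $\rho=G^2x/(Gx)^2\in F_b$. Let $\Sigma\subset\Gamma$ be the finite set formed by the poles of $x$, the poles of $\rho$ and the zeros of $dx$.

Fix $z$, and let $\chi:\C\to\Gamma$ be the projection of $\gamma_z$. It is nonconstant, and $x_z=x\circ\chi$ satisfies
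$$x_z''=(\rho\circ\chi)\,(x_z')^2.$$
By uniqueness of solutions, $x_z'$ does not vanish outside $\chi^{-1}(\Sigma)$. The equation is invariant under affine changes of $t$. Hence, if $\chi(t_1)=\chi(t_2)\notin\Sigma$, then
$$\chi(t_2+\lambda t)\equiv\chi(t_1+t),\qquad\text{where }\lambda=x_z'(t_1)/x_z'(t_2).$$
So the group $\mathcal A$ of affine maps of $\C$ that preserve $\chi$ is transitive on each fibre over $\Gamma\setminus\Sigma$.

An element of $\mathcal A$ with multiplier $\lambda\neq1$ has a fixed point, and the expansion of $\chi$ there shows that $\lambda$ is a root of unity. Moreover $\mathcal A$ is discrete, since $\chi$ is locally injective outside a discrete set. Thus $\mathcal A$ is a discrete group of Euclidean motions. It is finite cyclic, a rank one group of translations, an extension of such a group by $\pm1$, or crystallographic. In each case the multipliers form a finite group, say of order $k$. Also $\C/\mathcal A$ is a compact Riemann surface minus at most two points, and $(dt)^k$ descends to a meromorphic $k$-differential on that compact surface.

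The map $\C/\mathcal A\to\Gamma$ induced by $\chi$ is generically injective, hence injective. So it extends to an isomorphism of the compactification onto $\Gamma$. Consequently there is $\omega_0\in F_b\setminus\{0\}$ with $\chi^*(\omega_0\,dx^k)=(dt)^k$. The element $Q=\omega_0\,(Gx)^k$ has weight $k$ and satisfies $Q_z\equiv1$. Then $GQ$ is homogeneous and vanishes along $\gamma_z$, so $GQ=0$.

Together with Lemmas~\ref{first} and \ref{second}, this proves Proposition~\ref{P4}. \qed

\section{Algebraic version of Theorem~\ref{T1}}\label{last}

\noindent We return to $V$, and allow $Y$ to have rational first integrals. The next statement is the three-dimensional counterpart of the decomposition in \cite[Theorem 2]{Bu}. Unlike that theorem, it does not list normal forms for the algebraic factor.

\begin{theorem}\label{T3}
Let $X=f\cdot Y$ be complete on $V$, with $n\leq3$, and let $h$ be as in Theorem~\ref{T2}. There are an integer $k\geq1$ and a rational function $q\neq0$ such that
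$$Yq+khq=0.$$
Let $V_q$ be the complement of the zeros and poles of $q$. On the \'etale cyclic cover of $V_q$ defined by $q^{1/k}$, the algebraic vector field $Z=q^{-1/k}\,Y$ is complete, and
$$X=g\cdot Z,\qquad g=q^{1/k}f,\qquad Z^2g=0.$$
\end{theorem}

\begin{proof}
By (\ref{G}), the first assertion says that $G$ has a nonzero homogeneous first integral of positive weight. Suppose that it has none. Taking inverses, it has none of negative weight either. Let $E\subset\C(V)$ be the field of rational first integrals of $Y$. Expanding in Laurent series in $s$, we see that $E$ is also the field of constants of $G$ in $\C(V)(s)$.

For each $d$, choose polynomials $A_1,\dots,A_m$ of degree at most $d$ which form a basis over $E$ of the $E$-span in $\C(V)$ of all such polynomials. For almost every $z$ and every $d$, each polynomial of degree at most $d$ agrees along $\gamma_z$ with a $\C$-linear combination of the $A_i$. Indeed, elements of $E$ that are regular at $z$ are constant along $\gamma_z$.

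Let $z\in V^*$ be such a point, and let $W$ be the Zariski closure of its leaf. Then $W$ is irreducible and invariant, and $G$ is complete on $W\times\C$. The field $Y$ has no nonconstant rational first integral on $W$, since it has a Zariski dense leaf there. By Proposition~\ref{P4}, there are $k\geq1$ and polynomials $A$, $B$, neither identically zero on $W$, such that $As^k/B$ is constant along $\gamma_z$. So for $d$ large the $2m$ functions
$$A_1s^k,\dots,A_ms^k,\ A_1,\dots,A_m$$
are linearly dependent over $\C$ along $\gamma_z$. Their Wronskian with respect to $G$ therefore vanishes at $(z,1)$.

This Wronskian is a regular function on $V$ times a power of $s$. There are countably many pairs $(k,d)$. So for one of them the Wronskian vanishes on a set of positive measure, hence identically. By Property~\ref{Wr}, the $2m$ functions are linearly dependent over $E$. Separating the two powers of $s$ contradicts the choice of the $A_i$. This proves the existence of $q$ and $k$.

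Since $Yq/q$ is regular, the zeros and poles of $q$ are invariant under $Y$. The flow of $G$ thus preserves
$$\{(z,s)\in V_q\times\C^*:\ q(z)s^k=1\}.$$
This is the cover in the statement, and $G$ restricts to $Z=sY$ on it. So $Z$ is complete. Finally $g=f/s$, whence $Zg=c$ and $Z^2g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,a)]
By Lemma~\ref{cnz} we may assume that $Yf=hf$. Then
$$Y(qf^k)=(Yq+khq)f^k=0.$$
If $qf^k$ were constant, $f^k$ would be rational and holomorphic, hence regular. Then $f$ would have polynomial growth, and would be regular too. So $qf^k$ is a nonconstant meromorphic first integral.
\end{proof}

\begin{remark}\label{R}
The hypothesis $n\leq3$ serves only to make $d(hs)\leq2$ in Lemma~\ref{first}. Two consequences follow in every dimension.

First, Theorem~\ref{T3} holds whenever almost every leaf has a Zariski closure of dimension at most three.

Second, Theorem~\ref{T1}\,a) holds unless some dominant rational map sends the foliation of $Y$ to a foliation by curves on a variety of dimension between $3$ and $n-1$. Indeed, we may assume that $Y$ has no rational first integral and that $h\neq0$. If $d(hs)\geq3$, then $F_{hs}$ is stable under the derivation $Y/Yx$ of \S\ref{S5}, and defines such a map.
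\end{remark}

\begin{example}\label{E2}
Let $Q$ be a complete homogeneous quadratic vector field on $\C^m$. Let $R$ be the radial field, and $\ell$ a linear form that does not divide $Q$. On $\C^m\times\C$ consider
$$X=e^{y}\Big(Q-\ell R+\ell\frac{\partial}{\partial y}\Big).$$
The automorphism $(z,y)\mapsto(e^yz,y)$ sends $X$ to $Q+\ell\,\partial/\partial y$, so $X$ is complete. Here $h=\ell$ and $c=0$. A proof of Theorem~\ref{T1}\,a) for all $n$ would thus give a meromorphic first integral of the polynomial field $Q+\ell\,\partial/\partial y$, for every such $Q$. We do not know whether one always exists.
\end{example}

\end{document}
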